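\documentclass[reqno, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\M}{\mathcal M_{1,\infty}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title[Lidskii formula via Hadamard's inequality]{Lidskii formula for exponentiation invariant Dixmier traces via Hadamard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lidskii formula of Sukochev, Usachev and Zanin for the traces on $\M$ defined by exponentiation invariant generalised limits.
A single determinant estimate for finite matrices replaces Ringrose's decomposition, Kalton's theorem on quasi-nilpotent operators and the analysis of normal operators.
We also show directly that these traces form a proper subclass of the Dixmier traces.
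\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

The singular traces of J.~Dixmier~\cite{D} are built from generalised limits which are invariant under dilations.
F.~Sukochev, A.~Usachev and D.~Zanin~\cite{SUZ} showed that invariance under the substitutions $t\mapsto t^a$ may be used instead, that this produces a strictly smaller class of traces, and that every trace of this class satisfies a Lidskii formula.

The main purpose of this note is to prove that formula by elementary means (Theorem~\ref{main}).
Section~\ref{class} contains short proofs of the two other assertions.
Sections~\ref{class} and~\ref{lidskii} are independent of each other.

\subsection{Generalised limits}

A generalised limit is a positive linear functional $\omega$ on $L_\infty=L_\infty(0,\infty)$ such that $\omega(x)=\lim_{t\to\infty}x(t)$ whenever the limit exists.
We allow complex-valued functions; positivity gives $|\omega(x)|\le\omega(|x|)$.
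Since $\omega$ ignores bounded intervals, we also apply it to functions which are defined and bounded only for large $t$.

We call $\omega$ dilation invariant if $\omega(x(at))=\omega(x)$, and exponentiation invariant if $\omega(x(t^a))=\omega(x)$, for all $x\in L_\infty$ and $a>0$.
If $\gamma$ is of the first kind, then $x\mapsto\gamma(x\circ\exp)$ is of the second.

For a measurable function $f$ with $f(t)=O(\log t)$ as $t\to\infty$, set
$$L_\omega(f):=\omega\left(\frac{f(t)}{\log(1+t)}\right).$$
The functional $L_\omega$ is linear, preserves inequalities valid for large $t$, and vanishes on bounded functions.
If $\omega$ is exponentiation invariant, then the relation $\log(1+t^a)\sim a\log(1+t)$ yields
\begin{equation}\label{scaling}
L_\omega(f(t^a))=a\,L_\omega(f),\quad a>0.
\end{equation}

\subsection{Dixmier traces and measurability}

Let $H$ be a separable infinite-dimensional complex Hilbert space.
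The singular values of a compact operator $T$ on $H$ are denoted by $\mu(0,T)\ge\mu(1,T)\ge\dots$, and $\mu(s,T):=\mu(\lfloor s\rfloor,T)$ for $s\ge0$. For $t>0$ put
$$F_T(t):=\int_0^t\mu(s,T)\,ds,\qquad \Lambda_T(t):=\sum_{\lambda\in\sigma(T):\,|\lambda|>1/t}\lambda,$$
where eigenvalues are repeated according to algebraic multiplicity.
If $T\ge0$, then $\Lambda_T(t)$ is the integral of $\mu(\cdot,T)$ over the set where this function exceeds $1/t$. Hence
\begin{equation}\label{trivial}
F_T(t)\le\Lambda_T(t)+1,\quad T\ge0.
\end{equation}

The two-sided ideal $\M$ consists of the compact operators with $F_T(t)=O(\log t)$ as $t\to\infty$. Define
$$\Tr_\omega(T):=L_\omega(F_T),\quad 0\le T\in\M.$$
For dilation invariant $\omega$ this weight extends linearly to a trace on $\M$, called a Dixmier trace~\cite{D}.
As in~\cite{SUZ}, we write $\mathcal D$ for the set of these traces, and $\mathcal D_P$ for the set of all $\Tr_\omega$ with exponentiation invariant $\omega$.
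An operator is Dixmier measurable if all elements of $\mathcal D$ agree on it.

\subsection{Lidskii formula}

The formula in question is
\begin{equation}\label{formula}
\Tr_\omega(T)=\omega\left(\frac1{\log(1+t)}\sum_{\lambda\in\sigma(T):\,|\lambda|>1/t}\lambda\right),\quad T\in\M.
\end{equation}
Under restrictions on both $T$ and $\omega$, it appeared in~\cite{CPS} and~\cite{AS}.
It holds for all Connes-Dixmier traces, but not for all dilation invariant $\omega$~\cite[Theorems 2 and 5]{SSZ}.
For exponentiation invariant $\omega$ it is~\cite[Theorem 15]{SUZ}.

The proofs in~\cite{SSZ,SUZ} treat positive, self-adjoint and normal operators in turn.
A general operator is then split into a normal and a quasi-nilpotent part by Ringrose's theory~\cite{R}.
The second part has zero trace by a theorem of N.~Kalton~\cite{K}, which relies on the description of commutator subspaces in~\cite{DFWW}.
Later and more general results, such as those of~\cite{SZ,PT}, also rest on Kalton's work.

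We use instead an inequality which compares $\Lambda_T(t)$ with a sum of diagonal entries of $T$ (Lemma~\ref{key}).
Diagonal entries are linear in $T$, so the right-hand side of~\eqref{formula} is additive, and only positive operators remain to be considered.

The closest predecessor of this inequality is~\cite[Theorem 2.7]{K}.
It compares the truncated eigenvalue sums of $T$ and $\Re T$, up to a multiple of $\sum_k\log^+(2\mu(k,T))$, and is proved by means of plurisubharmonic functionals on the compact operators and a specially constructed subharmonic function.
The ideas of allowing a logarithmic error and of averaging over a circle come from there.
Recently, circular averages of the logarithm of a regularised determinant were used in~\cite{APRS,NPS} to prove asymptotic additivity of eigenvalue sums on Banach spaces.
Those arguments need a spectral trace theorem for products of operators, joint holomorphy of the determinant and an analysis of approximately harmonic functions.
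On $H$ they cover the weak trace class (see also~\cite[Lemma 5.7.5]{LSZ}), which is smaller than $\M$.
Computing traces in the eigenbasis of a dominating positive operator is an idea of~\cite{KLPS}, and bounding determinants by Hadamard's inequality goes back to Fredholm.

What shortens the argument here is that Hadamard's inequality is applied to two matrices with the same characteristic polynomial, and the smaller of the two bounds is averaged.
Neither infinite determinants nor the classical Lidskii theorem are needed.

\subsection{Classical tools}\label{tools}

We use the following four standard facts (for the second and the fourth, see~\cite[Chapters I and II]{GK}).
In the first two, $X$ is an operator on a finite-dimensional Hilbert space with orthonormal basis $\{e_k\}$, and $\lambda_k$ are its eigenvalues.

1. Hadamard's inequality: $|\det X|\le\prod_k\|Xe_k\|$.

2. Weyl's inequality: $\prod_k(1+|\lambda_k|^2)\le\det(1+X^*X)$.
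(In an orthonormal basis making $X$ triangular, the right-hand side is the sum of the squared moduli of all minors, by the Cauchy-Binet formula. The left-hand side is the contribution of the principal minors.)

3. Jensen's inequality: $\int_0^{2\pi}\log|p(e^{i\theta})|\,d\theta\ge0$ for every polynomial $p$ with $p(0)=1$.

4. Continuity of eigenvalues: if compact operators $T_n$ converge to $T$ in norm and no eigenvalue of $T$ has modulus $1/t$, then $\Lambda_{T_n}(t)\to\Lambda_T(t)$.
(The Riesz projections for the region $|\lambda|>1/t$ converge in norm, and so eventually have the same finite rank.)

\section{The class of exponentiation invariant Dixmier traces}\label{class}

We shall average over the intervals $[t,t\log t]$, which were used for a different purpose in~\cite{SSZ}. Set
$$(Wx)(t):=\frac1{\log\log t}\int_t^{t\log t}x(s)\,\frac{ds}s,\quad x\in L_\infty,\ t>e.$$
The map $W$ is positive and preserves limits at infinity.
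Replacing $x(s)$ by $x(as)$ changes $(Wx)(t)$ by at most $2|\log a|\,\|x\|_{L_\infty}/\log\log t$.
Hence $\gamma\circ W$ is a dilation invariant generalised limit for every generalised limit $\gamma$.

Let $0\le T\in\M$ and $x_T(t):=F_T(t)/\log(1+t)$.
The function $F_T$ is nondecreasing and $\log(1+t\log t)\sim\log(1+t)$. So, for every $\varepsilon>0$ and all large $t$,
\begin{equation}\label{window}
x_T(t)-o(1)=\frac{F_T(t)}{\log(1+t\log t)}\le(Wx_T)(t)\le\frac{F_T(t^{1+\varepsilon})}{\log(1+t)}.
\end{equation}

In~\cite{SUZ} the inclusion below is derived from the description of fully symmetric functionals in~\cite{KSS}. The map $W$ makes it explicit.

\begin{prop}\label{inclusion}
If $\omega$ is an exponentiation invariant generalised limit, then $\Tr_\omega=\Tr_{\omega\circ W}$. In particular, $\mathcal D_P\subset\mathcal D$.
\end{prop}

\begin{proof}
Applying $\omega$ to~\eqref{window} and using~\eqref{scaling}, we get
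$$\Tr_\omega(T)\le\Tr_{\omega\circ W}(T)\le(1+\varepsilon)\Tr_\omega(T),\quad 0\le T\in\M.$$
Now let $\varepsilon\to0$.
\end{proof}

The next result contains~\cite[Theorem 8]{SUZ}.
Our example is a more lacunary variant of those in~\cite{SSZ,SUZ}; the wider gaps force the common value of the traces to be zero.

\begin{thm}\label{example}
There is a positive operator $T_0\in\M$ which is annihilated by every element of $\mathcal D_P$, but not by every element of $\mathcal D$.
Thus $T_0$ is not Dixmier measurable, and $\mathcal D_P\ne\mathcal D$.
\end{thm}

\begin{proof}
Let $T_0$ be the diagonal operator with eigenvalues $2^{-n!}$ of multiplicity $N_n:=n!\,2^{n!}$, $n\ge1$. Then
$$\Lambda_{T_0}(t)=\sum_{n\ge1:\ n!<\log_2t}n!\le2\log_2t,\quad t\ge1,$$
so $T_0\in\M$ by~\eqref{trivial}.
Since $F_{T_0}(N_n)\ge n!$ and $\log(1+N_n)\sim n!\log2$, it follows from~\eqref{window} that the continuous function $Wx_{T_0}$ has a positive upper limit at infinity.
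By the Hahn-Banach theorem, this upper limit equals $\gamma(Wx_{T_0})$ for some generalised limit $\gamma$. Hence $\Tr_{\gamma\circ W}(T_0)>0$.

Now let $\omega$ be exponentiation invariant, and consider the bounded function
$$y(t):=\frac{\Lambda_{T_0}(t^2)-\Lambda_{T_0}(t)}{\log(1+t)}.$$
By~\eqref{trivial} and~\eqref{scaling}, we have $0\le\Tr_\omega(T_0)\le L_\omega(\Lambda_{T_0})=\omega(y)$.
Note that $y(t)=0$ unless $[\log_2t,2\log_2t)$ contains a factorial.
For fixed $m\ge1$ and large $t$, the interval $[\log_2t,2^m\log_2t)$ contains at most one factorial, so at most one of the numbers $y(t^{2^j})$, $0\le j<m$, is nonzero.
Therefore
$$m\,\omega(y)=\omega\left(\sum_{j=0}^{m-1}y(t^{2^j})\right)\le\|y\|_{L_\infty}.$$
As $m$ is arbitrary, $\Tr_\omega(T_0)=0$.
\end{proof}

\section{Lidskii formula for exponentiation invariant Dixmier traces}\label{lidskii}

We begin with positive operators. For $0\le V\in\M$ set
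$$E_V(t):=\frac1t\sum_{k\ge0}\log(1+t^2\mu(k,V)^2)=\frac1t\int_0^\infty\log(1+t^2\mu(s,V)^2)\,ds.$$
This will be the only error term.
The first equality in the following lemma is~\cite[Lemma 10]{SUZ} (see also~\cite[Proposition 2.4]{CPS}), and we include its short proof.

\begin{lem}\label{positive}
Let $\omega$ be an exponentiation invariant generalised limit and let $0\le V\in\M$. Then $\Lambda_V(t)$ and $E_V(t)$ are $O(\log t)$, and
$$L_\omega(\Lambda_V)=\Tr_\omega(V),\qquad L_\omega(E_V)=0.$$
\end{lem}

\begin{proof}
Fix $0<\varepsilon<1$. We have $\mu(s,V)\le F_V(s)/s=O(s^{-1}\log s)$, so $\mu(t^{1+\varepsilon},V)\le1/t$ for large $t$.
Together with~\eqref{trivial}, this gives, for large $t$,
$$F_V(t)-1\le\Lambda_V(t)\le F_V(t^{1+\varepsilon}).$$

Next, split the integral defining $E_V$ at $t^{1-\varepsilon}$ and $t^{1+\varepsilon}$.
Using $\log(1+u^2)\le u$ on the middle interval and $\log(1+u^2)\le u^2$ on the last one, we obtain
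$$0\le E_V(t)\le t^{-\varepsilon}\log(1+t^2\|V\|^2)+\Big(F_V(t^{1+\varepsilon})-F_V(t^{1-\varepsilon})\Big)+t\int_{t^{1+\varepsilon}}^\infty\mu(s,V)^2\,ds.$$
The first and the last terms are $O(t^{-\varepsilon}\log^2t)$, and so tend to zero.

These estimates prove the growth bounds. By~\eqref{scaling}, they also give
$$\Tr_\omega(V)\le L_\omega(\Lambda_V)\le(1+\varepsilon)\Tr_\omega(V),\qquad 0\le L_\omega(E_V)\le2\varepsilon\,\Tr_\omega(V).$$
It remains to let $\varepsilon\to0$.
\end{proof}

The passage to arbitrary operators rests on the following inequality.

\begin{lem}\label{key}
Let $T$ be a compact operator on a separable Hilbert space with an orthonormal basis $\{e_k\}$.
Suppose that $\|Te_k\|\le v_k$ for all $k$, where $\sum_kv_k^2<\infty$. Then
\begin{equation}\label{keyineq}
\left|\Lambda_T(t)-\sum_{k:\,v_k>1/t}\langle Te_k,e_k\rangle\right|\le\frac\pi t\sum_k\log(1+t^2v_k^2),\quad t>0.
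\end{equation}
\end{lem}

\begin{proof}
Suppose first that the space is finite-dimensional.
Replacing $T$ and $v_k$ by $tT$ and $tv_k$, we may assume that $t=1$.
Let $\lambda_k$ be the eigenvalues of $T$, let $p(z):=\det(1+zT)$, and set
$$\alpha:=\sum_{v_k\le1}\langle Te_k,e_k\rangle,\qquad\beta:=\sum_{|\lambda_k|\le1}\lambda_k,\qquad E:=\sum_k\log(1+v_k^2).$$
Since $\sum_k\lambda_k=\sum_k\langle Te_k,e_k\rangle$, we have to show that $|\alpha-\beta|\le\pi E$.

Let $|z|=1$. If $v_k>1$, then $\|e_k+zTe_k\|\le1+v_k\le1+v_k^2$.
If $v_k\le1$, then $v_k^2/2\le\log(1+v_k^2)$, and so
\begin{align*}
\log\|e_k+zTe_k\|&\le\tfrac12\log\left(1+2\Re(z\langle Te_k,e_k\rangle)+v_k^2\right)\\
&\le\Re(z\langle Te_k,e_k\rangle)+\log(1+v_k^2).
\end{align*}
Hence, by Hadamard's inequality,
\begin{equation}\label{first}
\log|p(z)|\le\Re(\alpha z)+E.
\end{equation}

The diagonal matrix with entries $\lambda_k$ has the same polynomial $p$.
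Applying~\eqref{first} to it, with $|\lambda_k|$ in place of $v_k$, we get
\begin{equation}\label{second}
\log|p(z)|\le\Re(\beta z)+\sum_k\log(1+|\lambda_k|^2)\le\Re(\beta z)+E.
\end{equation}
The last step follows from Weyl's inequality and Hadamard's inequality for $(1+T^*T)^{1/2}$:
$$\prod_k(1+|\lambda_k|^2)\le\det(1+T^*T)\le\prod_k(1+\|Te_k\|^2)\le e^E.$$

The smaller of the bounds~\eqref{first} and~\eqref{second} reads
$$\log|p(z)|\le\tfrac12\Re((\alpha+\beta)z)-\tfrac12|\Re((\alpha-\beta)z)|+E.$$
Average this over the unit circle.
The mean of the left-hand side is nonnegative by Jensen's inequality.
The mean of the right-hand side is $E-|\alpha-\beta|/\pi$, because $|\cos\theta|$ has mean $2/\pi$.
This proves~\eqref{keyineq} for matrices.

In infinite dimensions, let $P_n$ be the projection onto the span of the first $n$ basis vectors.
Then $\|P_nTP_ne_k\|\le v_k$ and $P_nTP_n\to T$ in norm.
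Apply the matrix case to $P_nTP_n$ on the range of $P_n$, and let $n\to\infty$.
By the continuity of eigenvalues, \eqref{keyineq} holds for all $t$ outside a countable set.
Both sides of~\eqref{keyineq} are left-continuous in $t$, so it holds for all $t>0$.
\end{proof}

We can now prove the main result,~\cite[Theorem 15]{SUZ}. The additivity of $\Tr_\omega$ is not assumed; it comes out of the same argument.

\begin{thm}\label{main}
Let $\omega$ be an exponentiation invariant generalised limit. Then $\Tr_\omega$ extends linearly to a trace on $\M$, and
$$\Tr_\omega(T)=\omega\left(\frac1{\log(1+t)}\sum_{\lambda\in\sigma(T):\,|\lambda|>1/t}\lambda\right)$$
for all $T\in\M$.
\end{thm}

\begin{proof}
Let $A,B\in\M$ and put $V:=2(A^*A+B^*B)^{1/2}$.
If $U_1,U_2$ are isometries of $H$ with orthogonal ranges, then $V=2|U_1A+U_2B|$, so $V\in\M$.
Choose an orthonormal basis $\{e_k\}$ of $H$ with $Ve_k=v_ke_k$.
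Then $\|Ae_k\|\le v_k/2$ and $\|Be_k\|\le v_k/2$, and Lemma~\ref{key} gives
$$\left|\Lambda_X(t)-\sum_{k:\,v_k>1/t}\langle Xe_k,e_k\rangle\right|\le\pi E_V(t),\quad X\in\{A,B,A+B\}.$$
The sum of diagonal entries is additive in $X$, and its modulus is at most $\Lambda_V(t)$. Consequently,
$$|\Lambda_A|\le\Lambda_V+\pi E_V,\qquad|\Lambda_{A+B}-\Lambda_A-\Lambda_B|\le3\pi E_V.$$
By Lemma~\ref{positive}, the functional $\tau(T):=L_\omega(\Lambda_T)$ is therefore well defined and additive on $\M$, and it agrees with $\Tr_\omega$ on positive operators.
In particular, the positively homogeneous and unitarily invariant weight $\Tr_\omega$ is additive, so it extends linearly to a trace.

Finally, write $T\in\M$ as $\sum_{j=0}^3i^jT_j$ with $0\le T_j\in\M$. Since $\Lambda_{iX}=i\Lambda_X$ for every compact $X$,
$$\tau(T)=\sum_{j=0}^3i^j\tau(T_j)=\sum_{j=0}^3i^j\Tr_\omega(T_j)=\Tr_\omega(T),$$
which is the required formula.
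\end{proof}

We close by observing that the classical theorem follows from the same inequality.

\begin{rem}
Let $T$ be of trace class. Apply Lemma~\ref{key} in an orthonormal eigenbasis of $|T|$, with $v_k=\|Te_k\|$, so that $\sum_kv_k<\infty$.
Each term $t^{-1}\log(1+t^2v_k^2)$ is at most $v_k$ and tends to zero as $t\to\infty$.
By dominated convergence, $\Lambda_T(t)\to\Tr(T)$, which is Lidskii's trace formula.
\end{rem}

\end{document}
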